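# Non-collapsing of Positive Ricci Curvature with Local Bounded Covering Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Petrunin–Tuschmann, due also to Fang–Rong in the pinched case, says that a simply connected $n$-manifold with finite $\pi_2$, $\operatorname{Ric}\ge n-1$ and an upper bound on sectional curvature cannot collapse. We replace the upper curvature bound by a lower volume bound on the universal covers of balls of a fixed radius. For arbitrary $\pi_2$, the conclusion holds whenever the second homology is spanned by cycles of bounded area. In particular, a family of simply connected manifolds with $\operatorname{Ric}\ge n-1$ has injectivity radius bounded below if and only if its conjugate radii are bounded below and these areas are bounded above.

## 0. Introduction

A non-collapsing theorem bounds the volume or the injectivity radius of a manifold from below in terms of curvature and topology. We recall three classical results of this kind in positive curvature. Each assumes an upper bound on sectional curvature.

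**Theorem 0.1.** *Let $M$ be a closed simply connected $n$-manifold, and let $\delta>0$.*

(0.1.1) (Even dimensions, [Kl]) *If $n$ is even and $0<\sec_M\le1$, then $\operatorname{injrad}(M)\ge\pi$.*

(0.1.2) (Finite second homotopy group, [PT]; [FR] for $\sec_M\ge\delta$) *If $\pi_2(M)$ is finite, $\operatorname{Ric}_M\ge\delta$ and $\sec_M\le1$, then $\operatorname{injrad}(M)\ge i(n,\delta)>0$.*

(0.1.3) (No stable collapse, [PRT]) *A sequence of metrics on $M$ with $\delta\le\sec\le1$, whose distance functions converge to a continuous pseudometric, does not collapse.*

The Aloff–Wallach spaces [AW] show that (0.1.2) needs a topological hypothesis. Klingenberg and Sakai conjectured that, under positive pinching, it suffices to fix the manifold. This was recently disproved on $S^2\times S^3$ ([GJQT]).

The upper curvature bound cannot simply be dropped either. Smoothing the spherical suspension of a small round sphere gives metrics on $S^n$ with $\sec\ge1$ and arbitrarily small volume. What distinguishes collapse with bounded curvature is that it can be undone on local covers.

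For $x\in M$, let $\tilde x$ be a lift of $x$ to the (incomplete) Riemannian universal cover of $B_\rho(x)$. We say that $M$ has *$(\rho,v)$-covering geometry* if
$$\operatorname{vol}(B_\rho(\tilde x))\ge v\qquad\text{for all }x\in M.$$
The left side is called the local rewinding volume. Rong proposed to extend the theory of collapse with bounded curvature to manifolds satisfying this condition and a lower Ricci bound ([Ro], [HRW]). The main structural results are the following.

**Theorem 0.2.** (0.2.1) (Bounded curvature, [CFG]) *A complete $n$-manifold with $|\sec|\le1$ has $(\rho(n),v(n))$-covering geometry.*

*Let $M_i$ be closed $n$-manifolds with $\operatorname{Ric}\ge-(n-1)$ and $(\rho,v)$-covering geometry, converging to a compact space $X$.*

(0.2.2) (Smooth limits, [Hu], [Ro]) *If $X$ is a Riemannian manifold, then for large $i$, $M_i$ is a bundle over $X$ with infranil fibers.*

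(0.2.3) (Almost Euclidean covers, [Wa]) *If the local covers are uniformly Reifenberg, with a sufficiently small constant, then for large $i$ there is a singular fibration $M_i\to X$ with infranil fibers.*

This paper settles the question whether the non-collapsing in (0.1.2) holds in Rong's class. The known proofs, and their extensions in [RY] and [DL], use bounded curvature and the torus actions that it provides. In Rong's class one cannot in general smooth the metric to one of bounded curvature. For example, the products of Perelman's manifolds [Pe] with short circles belong to the class and have bounded diameter, but their Betti numbers are unbounded (compare [Gr]).

Our first result answers the question affirmatively, with no assumption on the limit space and no Reifenberg condition.

**Theorem A** (Finite second homotopy group). *Given $n\ge2$ and $\rho,v>0$, there is $c(n,\rho,v)>0$ with the following property. If a closed $n$-manifold $M$ with $(\rho,v)$-covering geometry satisfies*
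$$\operatorname{Ric}_M\ge n-1,\qquad |\pi_2(M)|<\infty,$$
*then its Riemannian universal cover satisfies $\operatorname{vol}(\tilde M)\ge c(n,\rho,v)$.*

For general $\pi_2$, let $\mathcal A(M)$ be the infimum of the numbers $A\ge0$ such that $H_2(M;\mathbb R)$ is spanned by smooth integral singular cycles of area at most $A$. Thus $\mathcal A(M)=0$ when $b_2(M)=0$.

**Theorem B** (Two-cycles of bounded area). *Given $n\ge2$, $\rho,v>0$ and $A\ge0$, there is $c(n,\rho,v,A)>0$ with the following property. If a closed simply connected $n$-manifold $M$ with $(\rho,v)$-covering geometry satisfies*
$$\operatorname{Ric}_M\ge n-1,\qquad \mathcal A(M)\le A,$$
*then $\operatorname{vol}(M)\ge c(n,\rho,v,A)$.*

The area hypothesis holds for all metrics bounded above by a fixed Riemannian metric, so Theorem B also gives a counterpart of (0.1.3). Both theorems follow from a dichotomy which needs no positivity.

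**Theorem C** (Small eigenvalue or small integral class). *Given $n\ge2$ and $D,\rho,v,\delta>0$, there is $c>0$ with the following property. If a closed simply connected $n$-manifold $M$ with $(\rho,v)$-covering geometry satisfies*
$$\operatorname{Ric}_M\ge-(n-1),\qquad\operatorname{diam}(M)\le D,\qquad\operatorname{vol}(M)<c,$$
*then at least one of the following holds.*

(C1) *The first eigenvalue $\lambda_1$ of the Hodge Laplacian on $1$-forms is less than $\delta$.*

(C2) *There is a closed, non-exact $2$-form $F$ with integer periods and $\sup|F|<\delta$.*

We give three applications. The first contains (0.1.2), and shows that every counterexample to the Klingenberg–Sakai conjecture must have $\mathcal A\to\infty$.

**Corollary 0.3** (Injectivity radius criterion). *In a family of closed simply connected $n$-manifolds with $\operatorname{Ric}\ge n-1$, the injectivity radius has a positive lower bound if and only if the conjugate radius has a positive lower bound and $\mathcal A$ is bounded.*

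**Corollary 0.4** (Kähler manifolds). *A closed Kähler manifold of real dimension $n$ with $\operatorname{Ric}\ge n-1$ and $(\rho,v)$-covering geometry has volume at least $c(n,\rho,v)>0$.*

**Corollary 0.5** (Finiteness). *There are only finitely many homeomorphism types of closed simply connected $n$-manifolds with finite $\pi_2$, $\sec\ge1$ and $(\rho,v)$-covering geometry.*

*Remark 0.6.* The Berger spheres collapse with $0<\sec\le4$. Hence $\operatorname{Ric}\ge n-1$ cannot be weakened to $\operatorname{Ric}>0$ in Theorem A, and (C1) is needed in Theorem C. The Aloff–Wallach spaces show that (C2) is needed. Our constants come from a compactness argument and are not explicit.

The paper is arranged as follows.

Section 1 deduces Theorems A–C from two technical results, Theorems 1.1 and 1.2, and outlines their proofs.

Sections 2 and 3 prove Theorem 1.1.

Section 4 proves Theorem 1.2.

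Section 5 proves the corollaries.

## 1. Proofs of Theorems A–C

Write $Y(p,R)$ for the Riemannian universal cover of the open ball $B_R(p)$, with base point $o$ over $p$. Bishop–Gromov comparison applies to its relatively compact balls.

If $B_s(p)\subset W\subset W'$ with $W,W'$ open and connected, the induced map of universal covers is a local isometry. By path lifting it takes the $s$-ball at the base point onto the $s$-ball, so the first ball has at least the volume of the second. The same argument shows that $(\rho,v)$-covering geometry passes to Riemannian covers of $M$.

After enlarging the metric by a factor depending on $\rho$, and changing $D$ and $v$, the hypotheses of Theorem C therefore give
$$\operatorname{Ric}_M\ge-(n-1),\quad\operatorname{diam}(M)\le D,\quad \operatorname{vol}(B_1(o))\ge v\ \text{ in all }Y(p,R),\ 1\le R\le10^5.\tag{1.0}$$

Put $R_m=10^4m$ for $m=1,2,3$. Fix a maximal $\frac1{10}$-separated set $\{p_1,\dots,p_N\}\subset M$. Then $N\le N(n,D)$.

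A *short path* is a piecewise smooth path of length $<2$ between points of this set. For paths starting at $p_j$, write $\alpha\simeq\beta$ if they are homotopic in $B_{R_1}(p_j)$ with fixed ends. A *triangle* is a triple $(\alpha,\beta,\gamma)$ of short paths with $\alpha\beta\simeq\gamma$. Let $\|\cdot\|$ denote the distance to $0$ in $\mathbb R/\mathbb Z$.

An *$\epsilon$-holonomy* is a function $h$ from short paths to $\mathbb R/\mathbb Z$, constant on $\simeq$-classes, such that
$$\|h(\alpha)+h(\beta)-h(\gamma)\|\le\epsilon\qquad\text{for every triangle }(\alpha,\beta,\gamma).$$
It is *essential* if $\|h(\lambda)-\frac12\|\le\epsilon$ for some loop $\lambda$ of length $<\frac14$ at some $p_j$.

**Theorem 1.1** (Collapse produces holonomy). *Given $n,D,v$ and $\epsilon>0$, there is $c>0$ such that every closed simply connected $n$-manifold satisfying (1.0) and $\operatorname{vol}(M)<c$ has an essential $\epsilon$-holonomy.*

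Let $\langle f\rangle_B$ denote the average of $f$ over $B$.

**Theorem 1.2** (Holonomy produces a line bundle). *There is $C=C(n,D)$ with the following property. Let $M$ be closed, with $\operatorname{Ric}_M\ge-(n-1)$ and $\operatorname{diam}(M)\le D$. Suppose that $M$ has an essential $\epsilon$-holonomy, where $\epsilon\le\frac1{100}$. Then $M$ carries a Hermitian line bundle $L$ with a unitary connection of curvature $2\pi\sqrt{-1}F$ such that*

(1.2.1) $|F|\le C\epsilon$;

(1.2.2) *every smooth section $\sigma$ with $|\sigma|\equiv1$ satisfies $1\le C\big(\langle|\nabla\sigma|^2\rangle_M+\epsilon^2\big)$.*

*Proof of Theorem C, assuming Theorems 1.1 and 1.2.* Rescaling changes $\delta$ by a fixed factor, so we may assume (1.0). Suppose that $\lambda_1\ge\delta$. Choose $\epsilon\le\frac1{100}$ with
$$C\epsilon<\delta,\qquad C\epsilon^2\left(4\pi^2C^2\delta^{-1}+1\right)<1.$$
Take $c$ from Theorem 1.1 and $L$ from Theorem 1.2. The form $F$ represents $-c_1(L)$, so it has integer periods, and $\sup|F|<\delta$. It remains to show that $F$ is not exact.

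Suppose that it is. Since $H_1(M;\mathbb Z)=0$, the group $H^2(M;\mathbb Z)$ is torsion free, so $L$ is trivial. For a unit section $\sigma$, write $\nabla\sigma=2\pi\sqrt{-1}\,\theta\otimes\sigma$. Then $d\theta=F$. Multiplying $\sigma$ by $e^{2\pi\sqrt{-1}f}$ for a suitable real function $f$, we arrange that $d^*\theta=0$. Hence
$$\delta\langle|\theta|^2\rangle_M\le\langle|d\theta|^2\rangle_M\le C^2\epsilon^2.$$
By the choice of $\epsilon$, this contradicts (1.2.2). ∎

*Proof of Theorems A and B.* In Theorem B, Myers' theorem gives $\operatorname{diam}(M)\le\pi$, and Bochner's formula gives $\lambda_1\ge n-1$. Take $\delta=(A+2)^{-1}$. Then (C1) fails.

A closed form with integer periods and $\sup|F|<\delta$ has period zero on every integral cycle of area at most $A+1$. Such cycles span $H_2(M;\mathbb R)$, so the form is exact. Thus (C2) fails too, and Theorem C gives the volume bound.

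In Theorem A, $\tilde M$ is closed and has $(\rho,v)$-covering geometry, and $H_2(\tilde M;\mathbb Z)=\pi_2(M)$ is finite. Apply Theorem B with $A=0$. ∎

The proofs of Theorems 1.1 and 1.2 both use the following atlas. Let $U_j=B_1(o)\subset Y(p_j,10)$, and let $\pi:U=\bigsqcup_jU_j\to M$ be the projection. It is a surjective local isometry.

For $y\in U_j$, let $\alpha_y$ be the projection of a shortest path from $o$ to $y$. When $\pi(y)=\pi(y')$, define the short path $\alpha_{yy'}=\alpha_y\alpha_{y'}^{-1}$. Since the $Y(p_j,10)$ are simply connected, we have:

(1.3.1) The $\simeq$-class of $\alpha_{yy'}$ is locally constant on $U\times_MU$.

(1.3.2) $(\alpha_{yy'},\alpha_{y'y''},\alpha_{yy''})$ is a triangle.

(1.3.3) Every short path is equivalent to some $\alpha_{yy'}$. To see this, cut the path at its midpoint and lift the two halves from their end points.

The argument has three steps.

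*Step 1.* Along a collapsing sequence, the deck groups of the local covers converge to Lie groups with non-zero nilpotent Lie algebras. Different local covers need not agree on overlaps. However, the volume bound makes the maps between them boundedly finite-to-one, so their Lie algebras do agree.

*Step 2.* Simple connectedness provides a character of these Lie algebras which is invariant under transport. It integrates to a real function on short paths whose failure of additivity takes only *finitely many values*. By Dirichlet's theorem, a large multiple of this function is almost additive modulo $\mathbb Z$.

*Step 3.* Averaging turns an almost additive function into a line bundle of small curvature. A short loop with holonomy near $-1$ prevents any unit section from being almost parallel.

*Remark 1.4.* The idea that second cohomology governs positively curved collapse is due to [FR] and [PT]. The Lie algebras in Step 1 replace the local Killing fields of [CFG]. Limits of deck groups on incomplete covers were studied in [PW], and our construction of them follows the ultraproduct method of [BGT]. For bounded curvature, the relation between collapse, Euler classes and small eigenvalues appears in [CoC] and [Lo]. The averaging in Step 3 is the Čech–de Rham collating formula ([BT]). Step 2 is what allows us to dispense with a torus action and with any stability theorem.

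## 2. Proof of Theorem 1.1 (I)

Suppose that Theorem 1.1 fails for some $\epsilon$. Then there are simply connected $M_i$ satisfying (1.0), with $\operatorname{vol}(M_i)\to0$, which have no essential $\epsilon$-holonomy. Passing to a subsequence, we assume that $N$, and the set of pairs $(j,k)$ with $d(p_j,p_k)<2$, are independent of $i$.

Fix a non-principal ultrafilter. All limits are taken along it, and "almost all $i$" refers to it.

We use the following known results.

**Theorem 2.1.** *Let $(Y_i,z_i)$ be $n$-manifolds such that $\operatorname{Ric}\ge-(n-1)$, the closed balls $\bar B_{2000}(z_i)$ are compact, and $\operatorname{vol}(B_1(z_i))\ge v'>0$. Let $(Y,z)$ be the limit of the balls $B_{500}(z_i)$.*

(2.1.1) (Reifenberg points, [CC2], [CC3, §3]) *For $\tau>0$, let $\mathcal R_\tau$ be the set of $y\in Y$ for which there is $t_y>0$ with*
$$d_{GH}(B_t(y'),B_t(0^n))<\tau t\qquad\text{whenever }d(y,y')<t_y,\ 0<t<t_y.$$
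*Then $\mathcal R_\tau$ is open and dense. Any two points of $\mathcal R_\tau\cap B_{100}(z)$ are joined by a path in $\mathcal R_\tau\cap B_{300}(z)$.*

(2.1.2) (Dimension, [CC2]) *Every ball in $Y$ has Hausdorff dimension $n$. A limit of closed $n$-manifolds with $\operatorname{Ric}\ge-(n-1)$, bounded diameter and volume tending to zero has Hausdorff dimension at most $n-1$.*

(2.1.3) (Margulis lemma, [KW]) *There are $\epsilon_0(n)>0$ and $I(n)$ such that, in a complete $n$-manifold with $\operatorname{Ric}\ge-(n-1)$, the image of $\pi_1(B_{\epsilon_0}(p))\to\pi_1(B_1(p))$ has a nilpotent subgroup of index at most $I$ and step at most $n$.*

The connectedness in (2.1.1) holds because the complement of $\mathcal R_\tau$ is closed and has dimension at most $n-2$. Cheeger and Colding state their results for complete manifolds. Their proofs are local, and we use the standard form for relatively compact balls.

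For an isometry $\gamma$, put
$$\operatorname{disp}_B(\gamma)=\sup_{y\in B}d(y,\gamma y).$$
This is subadditive in $\gamma$ and is unchanged by inversion. The next lemma is a local version of the argument in [CC3, §4].

**Lemma 2.2** (No small groups). *For $(Y_i,z_i)$ as in Theorem 2.1, there is $\eta>0$ with the following property. Let $\Lambda$ be a subgroup of $\prod_i\operatorname{Isom}(Y_i)$ all of whose elements satisfy $\lim\operatorname{disp}_{B_1(z_i)}(\gamma_i)\le\eta$. Then all of them satisfy $\lim\operatorname{disp}_{B_{100}(z_i)}(\gamma_i)=0$.*

*Proof.* For $\eta<1$, the elements of $\Lambda$ induce isometric embeddings $B_{400}(z)\to Y$. Set
$$\Delta(y,t)=t^{-1}\sup_{\gamma\in\Lambda}\operatorname{disp}_{B_t(y)}(\gamma),\qquad y\in B_{300}(z),\quad 0<t\le1.$$
The function $y\mapsto\sup_\gamma d(y,\gamma y)$ is $2$-Lipschitz, so $\Delta$ is continuous.

There is $\tau=\tau(n)>0$ such that $\Delta(y,t)\ne\frac1{20}$ whenever $B_{10t}(y)$ is $10\tau t$-close to a Euclidean ball. Otherwise, rescaling and passing to a limit would give a subgroup of $\operatorname{Isom}(\mathbb R^n)$ whose displacements on the unit ball have supremum exactly $\frac1{20}$. This group fixes the circumcenter of the orbit of $0$, which lies within $\frac1{20}$ of $0$. A non-trivial orthogonal group moves some unit vector by at least $\sqrt3$. So the supremum would be at least $\frac{19}{20}\sqrt3$, a contradiction.

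Choose $y_0\in\mathcal R_\tau\cap B_{1/2}(z)$ and $0<t_0<\min\{\frac12,t_{y_0}/10\}$. Put $\eta=t_0/40$. Then $\Delta(y_0,t_0)<\frac1{20}$.

Join $y_0$ to any $y\in\mathcal R_\tau\cap B_{100}(z)$ by a path as in (2.1.1). First decrease $t$ until the Euclidean approximation holds along the whole path, then move along the path, and finally let $t\to0$. By continuity, $\Delta<\frac1{20}$ throughout. Hence $\Lambda$ fixes $y$. Such points are dense in $B_{100}(z)$. ∎

**Corollary 2.3** (Propagation of smallness). *There is a continuous increasing function $\psi$, depending only on $n$ and $v'$, with $\psi(0)=0$, such that*
$$\operatorname{disp}_{B_{100}(z)}(\gamma)\le\psi\big(\operatorname{disp}_{B_1(z)}(\gamma)\big)$$
*for every isometry $\gamma$ of a pointed manifold satisfying the hypotheses of Theorem 2.1.*

*Proof.* The left side is at most $200+\operatorname{disp}_{B_1(z)}(\gamma)$, so only the behaviour at $0$ is in question. If $\operatorname{disp}_{B_1(z_i)}(\gamma_i)\to0$, the same holds for every fixed power of $(\gamma_i)$. Apply Lemma 2.2 to the cyclic group that this sequence generates. ∎

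By (1.0) and volume comparison, these results apply to every $Y(p_j,R_m)$ and every $z\in B_2(o)$, with a single function $\psi$.

Fix $j$ and $m\in\{1,2,3\}$. The group $\Gamma_i=\pi_1(B_{R_m}(p_j),p_j)$, taken in $M_i$, acts on $Y(p_j,R_m)$. Put $|\gamma|=\operatorname{disp}_{B_1(o)}(\gamma)$.

Let $\Gamma\subset\prod_i\Gamma_i$ be generated by the sequences of loops of length at most $10m$. Then $|(\gamma_i)|=\lim|\gamma_i|$ is finite on $\Gamma$. A generator $g$ takes $B_1(o)$ into $B_{31}(o)$, so
$$|g^{-1}\gamma g|\le\psi(|\gamma|).$$
Consequently the elements of norm zero form a normal subgroup. The quotient
$$G_j^m=\Gamma/\{\gamma:|\gamma|=0\}$$
has the left-invariant metric $|g^{-1}g'|$. Its conjugations are continuous, so it is a topological group.

Let $S_j^m\subset G_j^m$ be the set of classes of the generators. At level $i$, the generators are isometric embeddings $B_1(o)\to B_{31}(o)$, and the metric is the uniform distance. These sets are uniformly totally bounded by volume comparison. Hence their ultralimit $S_j^m$ is compact.

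An element with $|g|<s$ is represented by loops of length $<s$. In particular, $S_j^m$ is a neighborhood of the identity.

**Lemma 2.4** (Limit groups). *$G_j^m$ is a Lie group, and its Lie algebra is nilpotent and non-zero.*

*Proof.* The group is locally compact, and it has no small subgroups by Lemma 2.2. It is therefore a Lie group ([MZ]).

Every element near the identity is the $I!$-th power of an element of norm $<\epsilon_0$. By (2.1.3), all iterated commutators of $n+1$ such elements vanish. Thus the Lie algebra is nilpotent.

Suppose that the group is discrete. Then $S=S_j^m$ is finite. Let $X=\lim M_i$, and let $\pi$ be the limit of the covering projections. Lifting minimal geodesics shows that, on the limit of the unit balls,
$$d_X(\pi y,\pi y')=\min_{g\in S}d(y,gy').$$
Choose a point $y$ of the open unit ball fixed by as few elements of $S$ as possible. The elements which move $y$ also move all nearby points by a definite amount. By minimality, the remaining elements fix a neighborhood of $y$ pointwise. Hence $\pi$ is isometric near $y$, and $X$ has Hausdorff dimension at least $n$. This contradicts (2.1.2). ∎

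Let $\mathcal P$ be the set of sequences $\alpha=(\alpha_i)$ of short paths from $p_j$ to $p_k$, with $j,k$ independent of $i$. For $m=1,2$ we have $B_{R_m}(p_k)\subset B_{R_{m+1}}(p_j)$. So $\gamma\mapsto\alpha_i\gamma\alpha_i^{-1}$ is a homomorphism between the fundamental groups of these balls.

**Lemma 2.5** (Transport). *These maps induce a homomorphism $\alpha_*:G_k^m\to G_j^{m+1}$ with $|\alpha_*g|\le\psi(|g|)$. Its differential is an isomorphism.*

*Proof.* Generators go to generators, because lengths increase by less than $4$. Prefixing paths by $\alpha_i$ defines an equivariant local isometry
$$\Phi_i:(Y(p_k,R_m),o')\to(Y(p_j,R_{m+1}),z),\qquad d(z,o)<2.$$
It is $1$-Lipschitz and maps $B_1(o')$ onto $B_1(z)$. Therefore $\operatorname{disp}_{B_1(z)}(\alpha_i\gamma\alpha_i^{-1})\le|\gamma|$. Corollary 2.3 gives the asserted estimate, so $\alpha_*$ is well defined and continuous.

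*Injectivity.* Suppose that a point $z'$ has $r\ge1$ preimages under $\Phi_i$ in $B_3(o')$. By path lifting, every point of $B_1(z')$ has at least $r$ preimages in $B_4(o')$. Since $z'\in B_5(o)$,
$$r\le\frac{\operatorname{vol}(B_4(o'))}{\operatorname{vol}(B_1(z'))}\le C(n,v).$$

The same bound holds for the fibers of $\Phi=\lim\Phi_i$ in $B_2(o')$. Indeed, approximate finitely many points of a fiber at level $i$. By lifting the short paths that join their images, we can move them slightly so that their images coincide.

Now let $g_s$ be a one-parameter subgroup of $\ker\alpha_*$. For $y\in B_1(o')$ and small $s$, the curve $g_sy$ lies in a finite fiber of $\Phi$, so it is constant. Thus $|g_s|=0$, and $d\alpha_*$ is injective.

*Surjectivity.* Let $g=[(\gamma_i)]\in G_j^{m+1}$ satisfy $\psi(|g|)<1$. For almost all $i$, there is a path of length $<1$ from $z$ to $\gamma_iz$. It projects to a loop $\gamma_i'$ at $p_k$. The deck transformations $\alpha_i\gamma_i'\alpha_i^{-1}$ and $\gamma_i$ agree at $z$, so they are equal.

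Thus the image of the compact set $S_k^m$ contains a neighborhood of the identity. A homomorphism of Lie groups has constant rank, so $d\alpha_*$ is onto by Sard's theorem. ∎

## 3. Proof of Theorem 1.1 (II)

Write $\iota$ for transport along a constant path. We use it to identify the Lie algebras of $G_j^1,G_j^2,G_j^3$ with a single algebra $\mathfrak g_j$. Since $\alpha_*\iota=\iota\alpha_*$, the isomorphism $d\alpha_*:\mathfrak g_k\to\mathfrak g_j$ does not depend on $m$.

Call a triple in $\mathcal P$ a triangle if it is one for almost all $i$. For a triangle we have $\alpha_*\beta_*=\iota\gamma_*$, as maps from level $1$ to level $3$. Hence
$$d\alpha_*\circ d\beta_*=d\gamma_*.\tag{3.0}$$

For $\alpha,\beta\in\mathcal P$ from $p_j$ to $p_k$, put $\operatorname{dist}(\alpha,\beta)=|\alpha\beta^{-1}|$, computed in $G_j^1$. Paths with different ends are at infinite distance.

This pseudometric is totally bounded. Indeed, for fixed $\beta$, the map $\alpha\mapsto\alpha\beta^{-1}$ takes values in the compact set $S_j^1$, and it carries $\operatorname{dist}$ to the continuous metric $|gg'^{-1}|$.

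The following lemma lets us return from the limit to the manifolds.

**Lemma 3.1** (Approximation). *Let $f$ map $\mathcal P$ to a metric space, and let $\eta>0$, $\kappa\ge0$. Suppose that $d(f(\alpha),f(\beta))\le\kappa$ whenever $\operatorname{dist}(\alpha,\beta)<\eta$. Then there are functions $f_i$ on the short paths of $M_i$, constant on $\simeq$-classes, such that for each $\alpha\in\mathcal P$,*
$$d(f_i(\alpha_i),f(\alpha))\le\kappa\qquad\text{for almost all }i.$$

*Proof.* Choose a finite ordered set $E\subset\mathcal P$ whose open $\eta$-balls cover $\mathcal P$. For a short path $a$ in $M_i$, set $f_i(a)=f(e)$, where $e$ is the first element of $E$ with the same ends that minimizes $|ae_i^{-1}|$. For a sequence $\alpha$, the same $e$ is selected for almost all $i$, and it satisfies $\operatorname{dist}(\alpha,e)<\eta$. ∎

**Lemma 3.2** (An invariant character). *There are non-zero linear functionals $\xi_j$ on $\mathfrak g_j$, vanishing on $[\mathfrak g_j,\mathfrak g_j]$, such that $\xi_j\circ d\alpha_*=\xi_k$ for every $\alpha\in\mathcal P$ from $p_j$ to $p_k$.*

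*Proof.* By Lemma 2.4, $V_j=\mathfrak g_j/[\mathfrak g_j,\mathfrak g_j]$ is non-zero. Let $T(\alpha):V_k\to V_j$ be the isomorphism induced by $d\alpha_*$.

Choose $\eta>0$ so that the $\eta$-ball of each $G_j^1$ lies in the identity component. We have
$$d\alpha_*=\operatorname{Ad}(\alpha\beta^{-1})\circ d\beta_*,$$
and the identity component acts trivially on $V_j$. Thus $T(\alpha)=T(\beta)$ when $\operatorname{dist}(\alpha,\beta)<\eta$.

Apply Lemma 3.1 with $\kappa=0$ and the discrete metric. We obtain functions $T_i$ and a finite set $E$. For almost all $i$, every triangle of $M_i$ satisfies $T_i(\alpha)T_i(\beta)=T_i(\gamma)$, since a sequence of violating triangles would contradict (3.0). Fix such an $i$ for which also $T_i(e_i)=T(e)$ for all $e\in E$.

By (1.3.1) and (1.3.2), the identifications
$$(y,\xi)\sim(y',\xi\circ T_i(\alpha_{yy'}))$$
glue the spaces $U_j\times V_j^*$ into a flat vector bundle over $M_i$. Since $M_i$ is simply connected, this bundle has a nowhere zero parallel section. On the connected set $U_j$, the section is a constant $\xi_j$.

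By (1.3.3), $\xi_j\circ T(e)=\xi_k$ for every $e\in E$ from $p_j$ to $p_k$. Every $T(\alpha)$ equals $T(e)$ for some $e\in E$ with the same ends, which proves the lemma. ∎

**Lemma 3.3** (Finitely many defects). *There are $\eta>0$ and a function $H:\mathcal P\to\mathbb R$ such that*

(3.3.1) *$H(\lambda)=\xi_j(\log\lambda)$ for every loop $\lambda\in\mathcal P$ at $p_j$ with $|\lambda|<\eta$ in $G_j^1$;*

(3.3.2) *$H(\alpha)+H(\beta)-H(\gamma)$ takes only finitely many values on triangles.*

*Proof.* Choose a ball about $0$ in $\mathfrak g_j$ on which the exponential map of $G_j^2$ is a diffeomorphism. Let $O_j$ be a symmetric neighborhood of the identity such that $O_j^3$ lies in the image of the ball of half the radius. Put $\ell_j=\xi_j\circ\log$. Since $\xi_j$ vanishes on brackets, the Baker–Campbell–Hausdorff formula gives, for $O_j$ small,
$$\ell_j(abc)=\ell_j(a)+\ell_j(b)+\ell_j(c),\qquad a,b,c\in O_j.\tag{3.3.3}$$

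The estimate in Lemma 2.5 is uniform in $\alpha$. Hence there are small balls $\mathfrak b_k\subset\mathfrak g_k$, on which the exponential map of $G_k^1$ is a diffeomorphism, such that $\alpha_*(\exp\mathfrak b_k)\subset O_j$ for all $\alpha$ from $p_j$ to $p_k$.

For $X\in\mathfrak b_k$, the curve $\exp(s\,d\alpha_*X)$, $0\le s\le1$, stays in $O_j$. So the logarithm of its end point is $d\alpha_*X$. By Lemma 3.2,
$$\ell_j(\alpha_*g)=\xi_k(\log g),\qquad g\in\exp\mathfrak b_k.\tag{3.3.4}$$

Choose $\eta$ so that the $\eta$-ball of each $G_k^1$ lies in $\exp\mathfrak b_k$. Let $E\subset\mathcal P$ be a finite set which contains the constant paths and whose open $\eta$-balls cover $\mathcal P$.

For each $\alpha$, choose $e(\alpha)\in E$ with $\operatorname{dist}(\alpha,e(\alpha))<\eta$. Take the constant path whenever $\alpha$ is a loop of norm $<\eta$. For $\alpha$ starting at $p_j$, define
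$$H(\alpha)=\xi_j\big(\log(\alpha\,e(\alpha)^{-1})\big).$$
Then (3.3.1) holds.

Let $(\alpha,\beta,\gamma)$ be a triangle starting at $p_j$, and let $e,e',e''$ be the chosen elements of $E$. Put $\lambda=\alpha e^{-1}$, $\lambda'=\beta e'^{-1}$ and $\lambda''=\gamma e''^{-1}$. In $G_j^2$, the relation $\alpha\beta\simeq\gamma$ reads
$$ee'e''^{-1}=e_*(\lambda')^{-1}\,\iota(\lambda)^{-1}\,\iota(\lambda'').$$
The three factors on the right lie in $O_j$. By (3.3.3) and (3.3.4),
$$H(\alpha)+H(\beta)-H(\gamma)=-\ell_j(ee'e''^{-1}).$$
The right side depends only on $(e,e',e'')\in E^3$, which proves (3.3.2). ∎

*Proof of Theorem 1.1.* Let $a_1,\dots,a_r$ be the values in (3.3.2). By Dirichlet's simultaneous approximation theorem, there are arbitrarily large integers $t$ with $\|ta_l\|\le\epsilon/7$ for all $l$.

Choose $X\in\mathfrak g_1$ with $\xi_1(X)=1$. Fix such a $t$ so large that $X/2t\in\mathfrak b_1$ and $\exp(X/2t)\in G_1^1$ has norm $<\min\{\eta,\frac14\}$. Represent this element by a sequence $\lambda^0$ of loops of length $<\frac14$. The function $f=tH\bmod\mathbb Z$ then satisfies
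$$f(\lambda^0)=\tfrac12,\qquad\|f(\alpha)+f(\beta)-f(\gamma)\|\le\epsilon/7\quad\text{on triangles}.\tag{3.4}$$

Choose $0<\eta'<\min\{\eta,1\}$ so that $|t\,\xi_j\circ\log|\le\epsilon/7$ on the $\eta'$-ball of every $G_j^1$. Suppose that $\operatorname{dist}(\alpha,\beta)<\eta'$. For almost all $i$ there is a loop $\lambda_i\simeq\alpha_i\beta_i^{-1}$ of length $<1$. Then $(\lambda,\beta,\alpha)$ is a triangle, and (3.3.1) and (3.4) give
$$\|f(\alpha)-f(\beta)\|\le2\epsilon/7.$$

Apply Lemma 3.1 with $\kappa=2\epsilon/7$ to obtain functions $h_i$. Along any sequence of triangles, the defect of $h_i$ is at most $\epsilon/7+3\kappa=\epsilon$ for almost all $i$. Hence $h_i$ is an $\epsilon$-holonomy for almost all $i$, since otherwise we could choose a sequence of violating triangles.

Moreover, $\|h_i(\lambda_i^0)-\frac12\|\le\kappa$ for almost all $i$, so $h_i$ is essential. This contradicts the choice of $M_i$. ∎

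## 4. Proof of Theorem 1.2

In this section, $C$ denotes constants depending only on $n$ and $D$. No covering hypothesis is used. Sums over $z$ run over the fiber of $\pi:U\to M$ above the point in question. We use $\pi$ to identify the cotangent spaces along a fiber.

**Lemma 4.1** (Averaging over fibers).

(4.1.1) *There is a smooth, compactly supported $w:U\to[0,1]$ with $\sum_zw(z)=1$ and $\sum_z|dw(z)|\le C$.*

(4.1.2) (cf. the covering lemma in [KW]) *Every continuous $f\ge0$ on $M$ satisfies $\langle f\circ\pi\rangle_{U_j}\le C\langle f\rangle_M$.*

*Proof.* Let $\{\chi_j\}$ be a smooth partition of unity subordinate to $\{B_{1/4}(p_j)\}$, with $|d\chi_j|\le C$. Let $\phi_j:U_j\to[0,1]$ be smooth and compactly supported, with $\phi_j=1$ on $B_{1/2}(o)$ and $|d\phi_j|\le4$. For $y\in U_j$ over $x$, set
$$w(y)=\chi_j(x)\,\frac{\phi_j(y)}{\sum_{z\in U_j}\phi_j(z)},$$
with $w(y)=0$ if $\chi_j(x)=0$.

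For $x\in B_{1/4}(p_j)$, take a lift $y_0\in B_{1/4}(o)$, and let $r$ be the number of lifts of $x$ in $B_{1/4}(y_0)$. The denominator is at least $r$.

By volume comparison, the lifts of $x$ in $U_j$ are covered by at most $C$ balls of radius $\frac14$ centered at lifts. Each of these balls contains exactly $r$ lifts, because the deck group is transitive on the fiber. So $x$ has at most $Cr$ lifts in $U_j$. This gives (4.1.1).

Now let $r'$ be the number of lifts of $p_j$ in $B_2(o)\subset Y(p_j,10)$. By path lifting, each $x\in B_1(p_j)$ has at most $r'$ lifts in $B_1(o)$ and at least $r'$ lifts in $B_3(o)$. Hence
$$\int_{U_j}f\circ\pi\le r'\int_{B_1(p_j)}f\le\operatorname{vol}(B_3(o))\,\langle f\rangle_{B_1(p_j)}.$$
Volume comparison, in the cover and in $M$, gives (4.1.2). ∎

*Proof of Theorem 1.2.* Let $h$ be the given $\epsilon$-holonomy, and put $u(y,y')=h(\alpha_{yy'})$. By (1.3.1) and (1.3.2), there is a unique locally constant function $b$ with values in $[-\epsilon,\epsilon]$ such that
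$$b(y,y',y'')\equiv u(y,y')+u(y',y'')-u(y,y'')\pmod{\mathbb Z}.$$
It satisfies
$$b(y,y',y'')=b(z,y,y')+b(z,y',y'')-b(z,y,y''),$$
because the two sides differ by an integer of absolute value at most $4\epsilon<1$.

Define the smooth function $q(y,y')=\sum_zw(z)\,b(z,y,y')$ on $U\times_MU$. Then
$$|q|\le\epsilon,\qquad|dq|\le C\epsilon,\qquad q(y,y')+q(y',y'')-q(y,y'')=b(y,y',y'').\tag{4.2}$$
So $u'=u-q$ is a cocycle with values in $\mathbb R/\mathbb Z$. It defines a Hermitian line bundle $L$, whose sections are the functions $\sigma:U\to\mathbb C$ with
$$\sigma(y')=e^{2\pi\sqrt{-1}\,u'(y,y')}\sigma(y).\tag{4.3}$$

Define a $1$-form on $U$ by $a(y)=\sum_zw(z)\,dq(z,y)$. Differentiating the identity in (4.2) gives
$$a(y')-a(y)=dq(y,y')=-du'(y,y').$$
Therefore $\nabla\sigma=d\sigma+2\pi\sqrt{-1}\,a\,\sigma$ is a unitary connection on $L$, with
$$F=da=\sum_zdw(z)\wedge dq(z,y).$$
By (4.1.1) and (4.2), we have $|a|\le C\epsilon$ and $|F|\le C\epsilon$. This proves (1.2.1).

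Let $\lambda$ be a loop at $p_j$ of length $<\frac14$ with $\|h(\lambda)-\frac12\|\le\epsilon$. Let $\gamma$ be the corresponding deck transformation of $Y(p_j,10)$. For $y\in B_{1/4}(o)$, we have $\gamma y\in B_{1/2}(o)$ and $\alpha_{\gamma y,y}\simeq\lambda$. Hence $\|u'(\gamma y,y)-\frac12\|\le2\epsilon$. By (4.3), a unit section satisfies
$$|\sigma(y)-\sigma(\gamma y)|\ge1\qquad\text{on }B_{1/4}(o).$$

Let $\sigma_0$ be the average of $\sigma$ over $B_{1/2}(o)$. Squaring and integrating, we obtain
$$\operatorname{vol}(B_{1/4}(o))\le4\int_{B_{1/2}(o)}|\sigma-\sigma_0|^2.$$
The segment inequality of [CC1] gives the Poincaré inequality
$$\langle|\sigma-\sigma_0|^2\rangle_{B_{1/2}(o)}\le C\langle|d\sigma|^2\rangle_{U_j}.$$
Combining these with volume comparison, the bound $|a|\le C\epsilon$ and (4.1.2), we find
$$1\le C\langle|d\sigma|^2\rangle_{U_j}\le C\big(\langle|\nabla\sigma|^2\rangle_M+\epsilon^2\big).$$
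This is (1.2.2). ∎

## 5. Proofs of the Corollaries

*Proof of Corollary 0.3.* Suppose that the injectivity radius is bounded below. Then so is the conjugate radius. The family is precompact in the $C^\alpha$ topology ([AC]), so its members are uniformly bi-Lipschitz diffeomorphic to finitely many manifolds. Hence $\mathcal A$ is bounded.

Conversely, let $(M,g)$ have conjugate radius at least $r_0$, and let $\mathcal A(M)\le A$. By the smoothing theorem of [PWY], lower bounds on Ricci curvature and conjugate radius give a metric $g'$ with
$$\tfrac12g\le g'\le2g,\qquad|\sec_{g'}|\le K(n,r_0).$$
By (0.2.1), $g'$ has $(\rho',v')$-covering geometry, with constants depending only on $n$ and $r_0$. We have
$$B^{g'}_{\rho'/4}(x)\subset B^g_{\rho'/2}(x)\subset B^{g'}_{\rho'}(x).$$
So the comparison of covers at the start of Section 1 shows that $g$ has $(\rho'/2,v(n,r_0))$-covering geometry. Theorem B bounds the volume from below. Cheeger's injectivity radius estimate then gives $\operatorname{injrad}(g')\ge i'(n,r_0,A)>0$.

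If $\operatorname{injrad}(g)<r_0$, there is a closed $g$-geodesic of length $l=2\operatorname{injrad}(g)$. Suppose that $l$ is sufficiently small in terms of $i'$, $K$ and $r_0$. Radial contraction in $g'$-normal coordinates then shrinks the geodesic to its base point through based loops of $g$-length $<r_0$.

Such a homotopy lifts through the $g$-exponential map, which is non-singular on the $r_0$-ball. This is impossible, since the geodesic lifts to a segment with distinct ends. Thus $l$ is bounded below. ∎

*Proof of Corollary 0.4.* Put $m=n/2$. The manifold is simply connected ([Ko]) and Fano. Since $H^{2,0}(M)=0$, the classes of curves span $H_2(M;\mathbb R)$. By Mori's cone theorem ([Mo]), the cone of curves is generated by rational curves $\Sigma$ with $c_1(M)\cdot\Sigma\le m+1$.

The Ricci form represents $2\pi c_1(M)$ and is at least $n-1$ times the Kähler form. Therefore
$$\operatorname{area}(\Sigma)\le\frac{2\pi(m+1)}{n-1}.$$
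This bounds $\mathcal A(M)$, and Theorem B applies. ∎

*Proof of Corollary 0.5.* By Theorem A, these manifolds have volume at least $c(n,\rho,v)$. They also have $\sec\ge1$ and diameter at most $\pi$. By Perelman's stability theorem ([Ka]), such bounds allow only finitely many homeomorphism types. ∎
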